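\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
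\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{An Effective Nullstellensatz with the Mixed Volume Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Newton polytopes in Hilbert's Nullstellensatz for sparse systems with arbitrary coefficients, over any field. If $f_1,\ldots,f_s$ have no common zero, there is an identity $1=\sum g_if_i$ supported in the Minkowski sum of their polytopes, enlarged by $\delta$ times the standard simplex. Here $\delta$ is a mixed volume, and each polytope is taken to contain that simplex. In particular, polynomials of degree at most $d$ in $n$ variables, supported in such a polytope of normalized volume $v$, admit an identity of degree at most $v+(n+1)d$. The best previous general bound was $dv$. The coefficient $1$ of the volume is optimal. We also treat Laurent polynomials, the strong Nullstellensatz and the Noether exponent.
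\end{abstract}

{\small \textbf{AMS subject classifications ---} 14Q20, 14M25, 13P15, 13A35}

\section{Introduction}
Polynomials $f_1,\ldots,f_s\in k[x_1,\ldots,x_n]$ have no common zero over the algebraic closure of $k$ exactly when there is a \emph{B\'ezout identity}
\begin{equation}\label{eq:bezout}
1=g_1f_1+\cdots+g_sf_s .
\end{equation}
The effective Nullstellensatz asks how large the cofactors $g_i$ must be. When the input is measured by its degrees, the answer is essentially the B\'ezout number \cite{Kol88,Jel05}: the number that counts the roots of a square system also bounds the degree needed to certify that there are none. When the input is measured by its Newton polytopes, roots are counted by the mixed volume, which can be far smaller. The corresponding problem is to decide whether the mixed volume governs \eqref{eq:bezout} in the same way. Since the first general sparse Nullstellensatz \cite{Som99}, the degree bounds for arbitrary supports have been a volume \emph{multiplied} by the degree of the input. We show that the mixed volume \emph{plus} the input degrees is enough, and that this is asymptotically optimal. Below we describe some uses of such a bound, review earlier results and state our own.

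\subsection*{Applications}
A bound on the supports of the $g_i$ turns \eqref{eq:bezout} into a linear system, which decides whether the input has a solution and produces a certificate if it has none. A degree bound $D$ gives $\binom{D+n}{n}$ linear equations. Removing a factor $d$ from a large $D$ therefore divides their number by about $d^n$.

Our argument also applies to structure that the Newton polytopes do not detect. For polynomials of degree at most $d$ that can be evaluated with $\lambda$ nonscalar multiplications, it gives certificates of degree at most $2^\lambda+(n+1)d$ (Corollary \ref{cor:circuit}).

\subsection*{Related work}
Let $d$ be the largest degree of the $f_i$. After Brownawell's single exponential bound \cite{Bro87}, Koll\'ar proved that $\deg g_if_i\le\max(3,d)^n$ can be achieved for $n\ge2$ \cite{Kol88}. Ein and Lazarsfeld gave a geometric version based on vanishing theorems \cite{EL99}, and Jelonek obtained sharp bounds on affine varieties by elimination \cite{Jel05}. See \cite{LMSZ26} for recent work on projective Cohen--Macaulay schemes.

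There are two kinds of sparse results. The first kind assumes that the $f_i$ have no common zero on a toric compactification. Then \eqref{eq:bezout} can be solved inside the Minkowski sum of the Newton polytopes. This was shown by Canny and Emiris for $n+1$ generic polynomials \cite{CE00}, and refined by Tuitman \cite{Tui11} and by D'Andrea and Jeronimo \cite{DJ24}. The last two authors point out that the general case requires further ideas.

The second kind allows zeros at infinity. Let $P$ be a lattice polytope containing all supports and the standard simplex, with normalized volume $\Vol(P)$. Sombra solved \eqref{eq:bezout} inside $n^{n+3}\Vol(P)\cdot P$, and for Laurent polynomials inside a translate of $n^{2n+3}\Vol(P)^2\cdot P$ \cite{Som99}. An arithmetic version is in \cite{KPS01}. For $s=n$, Jelonek's theorem improves the first polytope to $\Vol(P)\cdot P$, as recorded in \cite[\S1]{Wul11}. For smooth $P$ over $\mathbb C$, Wulcan obtained a dilation factor of about $\min(s,n)\Vol(P)/a$, where $a$ is the shortest edge length of $P$ \cite[Theorem 1.5]{Wul11}. Products of simplices are considered in an example due to Rojas in \cite{EL99}. Herrero, Jeronimo and Sabia gave the first bounds of this kind that distinguish the individual supports \cite{HJS18}. Their degree bounds are mixed volumes multiplied by input degrees, with $d\Vol(P)$ in the unmixed case.

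\subsection*{Contributions}
We keep the Minkowski sum from the first kind of result, and account for zeros at infinity by adding a dilate of a \emph{simplex}. The following is a special case of Theorem \ref{thm:main} and Corollary \ref{cor:unmixed}. We write $a_+=\max(a,0)$.

\begin{theorem}\label{thm:intro}
Let $f_1,\ldots,f_s\in k[x_1,\ldots,x_n]$ have degrees $d_1,\ldots,d_s\ge1$ and no common zero over the algebraic closure of $k$. Let $\Delta$ be the standard simplex, let $P_i=\Conv(\Delta\cup\supp f_i)$ and let $\delta$ be the mixed volume of Definition \ref{def:delta}, so that $\delta=\MV(P_1,\ldots,P_n)$ if $s=n$. Then \eqref{eq:bezout} has a solution with
\[
\supp(g_if_i)\subset P_1+\cdots+P_s+(\delta-s)_+\Delta,\qquad\text{hence}\qquad \deg g_if_i\le\delta+d_1+\cdots+d_s .
\]
If $P=\Conv(P_1\cup\cdots\cup P_s)$, there is also a solution with $\deg g_if_i\le\Vol(P)+(n+1)d$.
\end{theorem}

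The coefficient of $\delta$ cannot be replaced by any constant smaller than $1$ (Subsection \ref{subsec:sharp}). We also show that the mixed volume bounds the Noether exponent of Laurent polynomials with full-dimensional polytopes, with no simplex adjoined (Theorem \ref{thm:noether}).

The proof has two steps. First, the characteristic polynomial of a multiplication map on a deformed system gives an identity of degree $\delta$ in which each $f_i$ is counted as a variable of degree one. This step adapts Jelonek's method \cite{Jel05}. Expanding the powers of the $f_i$ in that identity would cost a factor $d$. The second step, which is the main new ingredient, removes those powers at an additive cost. It combines a Koszul complex and a vanishing theorem, in the spirit of \cite{EL99}, with the use of Frobenius powers familiar from tight closure theory \cite{HH90,BF08}.

\subsection*{Outline of the paper}
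Section \ref{sec:prelim} collects the results we cite, and Section \ref{sec:setup} fixes the setting. The two steps are carried out in Sections \ref{sec:mult} and \ref{sec:reduction}. We deduce the main results in Section \ref{sec:main} and examine their sharpness in Section \ref{sec:examples}. All our conclusions assert that a linear system is solvable, which is unaffected by field extension. We therefore assume that $k$ is algebraically closed, of any characteristic.

\section{Preliminaries}\label{sec:prelim}
For $Q\subset\R^n$, let $L(Q)$ be the $k$-span of the monomials $x^m$ with $m\in Q\cap\Z^n$. We write $k(x)=k(x_1,\ldots,x_n)$. Mixed volumes are normalized so that $\Vol(Q)=\MV(Q,\ldots,Q)$ equals $1$ for the standard simplex. Solutions of polynomial systems are always counted with multiplicity.

\subsection{Toric varieties and root counts}\label{subsec:toric}
Consider finitely many lattice polytopes whose Minkowski sum $\Sigma$ has dimension $n$. The toric variety $X$ of $\Sigma$ is normal and projective, with function field $k(x)$. Let $Q$ be a combination of the given polytopes with coefficients in $\N$. Then $L(Q)$ generates an invertible subsheaf $\OO_X(Q)$ of the constant sheaf $k(x)$, and
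\[
H^0(X,\OO_X(Q))=L(Q),\qquad \OO_X(Q+Q')=\OO_X(Q)\,\OO_X(Q').
\]
The sheaf $\OO_X(\Sigma)$ is ample. See \cite{Dan78,Ful93}.

\begin{theorem}[BKK bound]\label{thm:bkk}
Let $\Omega$ be an algebraically closed field. A system of $\nu$ Laurent polynomials over $\Omega$, supported in lattice polytopes $Q_1,\ldots,Q_\nu\subset\R^\nu$, has at most $\MV(Q_1,\ldots,Q_\nu)$ isolated solutions in $(\Omega^*)^\nu$.
\end{theorem}
\begin{proof}
See \cite{Ber75} and \cite[\S5.5]{Ful93}. The latter proof rests on the positivity of intersection products \cite[\S12.2]{Ful98} and is valid in every characteristic.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $K$ be a field and let $\varphi_0,\ldots,\varphi_n$ be Laurent polynomials in $x_1,\ldots,x_n$ over $K$ such that $\varphi_1/\varphi_0,\ldots,\varphi_n/\varphi_0$ are algebraically independent. Let $\Omega$ be an algebraic closure of the rational function field $K(c_1,\ldots,c_n)$. Then $[K(x):K(\varphi_1/\varphi_0,\ldots,\varphi_n/\varphi_0)]$ is at most the number of isolated solutions in $(\Omega^*)^n$ of the system $\varphi_j-c_j\varphi_0=0$, $j=1,\ldots,n$.
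\end{lemma}
\begin{proof}
The generic fiber of the map $(\varphi_j/\varphi_0)_j$ is $\Spec K(x)$. So the open part $\varphi_0\ne0$ of the solution scheme is $\Spec(K(x)\otimes_{K(c)}\Omega)$. It is finite, and its length is the degree in question.
\end{proof}

\subsection{Finiteness and vanishing}
\begin{theorem}[Zariski's main theorem, {\cite[Tag 00Q9]{Stacks}}]\label{thm:zmt}
Let $\cR$ be a finitely generated $\Lambda$-algebra and let $\cR'$ be the integral closure of $\Lambda$ in $\cR$. If a prime $\m$ is isolated in its fiber of $\Spec\cR\to\Spec\Lambda$, then there is $w\in\cR'\setminus\m$ with $\cR'_w=\cR_w$.
\end{theorem}

\begin{theorem}[Fujita vanishing, \cite{Fuj83}]\label{thm:fujita}
Let $Y$ be a projective variety over an algebraically closed field of any characteristic, with an ample line bundle $\cA$. There is $a\in\N$ such that $H^j(Y,\cA^a\otimes\cN)=0$ for all $j>0$ and all nef line bundles $\cN$. In particular, this holds for all globally generated $\cN$.
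\end{theorem}

\section{Problem setup}\label{sec:setup}
We treat polynomials and Laurent polynomials together. We fix a ring $R$, an $n$-dimensional lattice polytope $\Delta$ containing $0$, an integer $r\ge1$ and a lattice point $m_0\in r\Delta$, in one of the following two ways.
\begin{itemize}
\item[(A)] $R=k[x_1,\ldots,x_n]$, $\Delta$ is the standard simplex, $r=1$ and $m_0=0$.
\item[(T)] $R=k[x_1^{\pm1},\ldots,x_n^{\pm1}]$, $\Delta$ is arbitrary and $m_0$ lies in the interior of $r\Delta$.
\end{itemize}
In case (T) one can always take $r=n+1$, with $m_0$ the sum of $n+1$ affinely independent vertices of $\Delta$. If $\Delta$ has an interior lattice point, one can take $r=1$.

Let $I\subset R$ be generated by $f_1,\ldots,f_s$. Its zero set $V(I)$ is taken in $k^n$ in case (A) and in $(k^*)^n$ in case (T). We choose lattice polytopes $P_1,\ldots,P_s$ as follows.

\begin{assumption}\label{ass}
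Each $P_i$ contains $\Delta$ and $\supp f_i$, and $L(P_i)\subset R$.
\end{assumption}

This puts no restriction on the $f_i$, since $P_i=\Conv(\Delta\cup\supp f_i)$ is allowed. In this section and the next we suppose that $s\ge n$. A shorter list is completed by zero polynomials, each with polytope $\Delta$.

\begin{definition}[Mixed volume of the system]\label{def:delta}
Regard $\R^n$ as the span of the first $n$ standard basis vectors $e_1,\ldots,e_n$ of $\R^s$, and let $\hat P_i=\Conv(P_i\cup\{e_{n+1},\ldots,e_s\})$. We set
\[
\delta=\delta(P_1,\ldots,P_s)=\MV(\hat P_1,\ldots,\hat P_s).
\]
\end{definition}

Mixed volumes with a simplex adjoined to each support are also used in \cite{HJS18}. For a list of $s\le n$ polynomials we get $\delta=\MV(P_1,\ldots,P_s,\Delta,\ldots,\Delta)$. For $s\ge n$ and any lattice polytope $P$ containing all $P_i$,
\begin{equation}\label{eq:deltabounds}
\delta\le\sum_{i_1<\cdots<i_n}\MV(P_{i_1},\ldots,P_{i_n})\qquad\text{and}\qquad\delta\le\Vol(P).
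\end{equation}
Both inequalities follow from monotonicity. For the first, enlarge $\hat P_i$ to $P_i+\Conv(0,e_{n+1},\ldots,e_s)$ and expand by multilinearity. For the second, use that a pyramid of height one has the same normalized volume as its base.

\begin{lemma}\label{lem:count}
Let $P_1,\ldots,P_s\subset\R^n$ be any lattice polytopes containing $0$, and let $\Omega\supset k$ be algebraically closed. Let $f'=(f_1',\ldots,f_s')^\top$ with $f_i'\in\Omega\otimes L(P_i)$, and let $u\in\Omega^{n\times s}$ have rank $n$. Then $uf'=0$ has at most $\delta(P_1,\ldots,P_s)$ isolated solutions in $(\Omega^*)^n$.
\end{lemma}
\begin{proof}
Let the columns of $w\in\Omega^{s\times(s-n)}$ be a basis of $\ker u$. For any $c\in\Omega^{s-n}$, the scheme defined by $f'(x)=w(v-c)$ in $(\Omega^*)^n\times\Omega^{s-n}$ projects isomorphically onto the scheme $uf'=0$. Choose $c$ so that no coordinate of $v$ vanishes at an isolated solution. The $i$-th equation is supported in $\hat P_i$, so Theorem \ref{thm:bkk} applies.
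\end{proof}

\begin{definition}[Root bound]\label{def:rootbound}
A positive integer $\mu$ is a \emph{root bound} if, for every algebraically closed $\Omega\supset k$, every $u\in\Omega^{n\times s}$ of rank $n$ and all $\ell_1,\ldots,\ell_n\in\Omega\otimes L(\Delta)$, the system
\begin{equation}\label{eq:section}
u_{j1}f_1+\cdots+u_{js}f_s+\ell_j=0,\qquad j=1,\ldots,n,
\end{equation}
has at most $\mu$ isolated solutions in $(\Omega^*)^n$.
\end{definition}

The number $\delta$ is a root bound. Indeed, we can write $\ell=u\ell'$ with $\ell_i'\in\Omega\otimes L(\Delta)$ and apply Lemma \ref{lem:count} to $f+\ell'$.

\begin{example}\label{ex:run}
We will follow one system through the proof. In case (A) with $n=2$ and $d\ge2$, let
\[
f_1=x_1^d,\qquad f_2=1-x_1x_2+x_1^d,\qquad P_1=P_2=P=\Conv(0,de_1,2e_2).
\]
There are no common zeros, and $\delta=2d$. The B\'ezout number is $d^2$ and $d\Vol(P)=2d^2$, whereas Theorem \ref{thm:intro} gives an identity of degree at most $4d-2$.
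\end{example}

\section{Multiplication maps and weighted certificates}\label{sec:mult}
In this section we construct identities that may involve high powers $f^\alpha=f_1^{\alpha_1}\cdots f_s^{\alpha_s}$ of the input.

\begin{definition}[Weighted certificate]
A Laurent polynomial $g$ has a \emph{certificate of weight} $D$ if $g\in L(D\Delta)$ and
\begin{equation}\label{eq:weighted}
g=\sum_{\alpha\in\N^s,\ 1\le|\alpha|\le D}b_\alpha f^\alpha\qquad\text{with}\qquad b_\alpha\in L\big((D-|\alpha|)\Delta\big).
\end{equation}
\end{definition}

Since $0\in\Delta$, such a $g$ has a certificate of every larger weight as well.

\begin{theorem}\label{thm:weighted}
Let $e\in\N$, let $h\in L(e\Delta)$ vanish on $V(I)$ and let $\mu$ be a root bound. Then $(x^{m_0}h)^\mu$ has a certificate of weight $(e+r)\mu$.
\end{theorem}

The proof relies on a local form of Jelonek's argument \cite{Jel05}, which we phrase in terms of the deformation to the normal cone. Let $A$ be a finitely generated $k$-domain of dimension $\nu$, and let $J$ be an ideal contained in a maximal ideal $\p$. The extended Rees algebra
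\[
\cR=A[\eps,J\eps^{-1}]=\cdots\oplus J^2\eps^{-2}\oplus J\eps^{-1}\oplus A\oplus A\eps\oplus\cdots
\]
is a domain of dimension $\nu+1$. Let $\m\subset\cR$ be the sum of $\p$ and all components of nonzero $\eps$-degree. It is a maximal ideal.

\begin{proposition}\label{prop:local}
Let $F_1,\ldots,F_\nu\in\m$ be such that $\m$ is a minimal prime over $\langle\eps,F_1,\ldots,F_\nu\rangle$. Then $\eps,F_1,\ldots,F_\nu$ are algebraically independent. If $\rho=[\Frac\cR:k(\eps,F_1,\ldots,F_\nu)]$, then for every $H\in\sqrt J$ there is $w_0\in A\setminus\p$ with $w_0H^\rho\in J$.
\end{proposition}
\begin{proof}
The elements $\eps,F_1,\ldots,F_\nu$ form a system of parameters of $\cR_\m$, so they generate a polynomial ring $\Lambda$. Let $\cR'$ and $w$ be as in Theorem \ref{thm:zmt}. Since $J\subset\eps\cR$, we have $H^N=\eps b$ for some $N\ge1$ and $b\in\cR$. For large $j$, the element $\eta=w^jH$ satisfies
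\[
\eta\in\cR'\qquad\text{and}\qquad\eta^N=\eps\,w^{jN}b\in\eps\cR'.
\]
Consider multiplication by $\eta$ on $\Frac\cR$, a vector space of dimension $\rho$ over $\Frac\Lambda$. Its eigenvalues are the images of $\eta$ under the $\Lambda$-embeddings of $\Frac\cR$ into an algebraic closure of $\Frac\Lambda$. Let $\overline\Lambda$ be the integral closure of $\Lambda$ in that field, and let $\mathfrak q\subset\overline\Lambda$ be a prime lying over $\eps\Lambda$. Every eigenvalue lies in $\overline\Lambda$ and has its $N$-th power in $\eps\overline\Lambda$. Hence every eigenvalue lies in $\mathfrak q$.

As $\Lambda$ is normal, the non-leading coefficients of the characteristic polynomial lie in $\mathfrak q\cap\Lambda=\eps\Lambda$. The Cayley--Hamilton theorem now gives $w^{j\rho}H^\rho=\eta^\rho\in\eps\cR$. Let $w_0$ be the component of $w^{j\rho}$ of $\eps$-degree $0$. We have $w_0\notin\p$ because $w\notin\m$. The component of $\eps\cR$ of degree $0$ is $J$, so $w_0H^\rho\in J$.
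\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Introduce a variable $t$ and the graded domains
\[
S=\bigoplus_{j\ge0}L(j\Delta)\,t^j\ \subset\ A=S[f_1t,\ldots,f_st]\ \subset\ R[t].
\]
Both are finitely generated with fraction field $k(x,t)$, and $S$ is integral over $k[L(\Delta)t]$. Let $J\subset A$ be generated by $f_1t,\ldots,f_st$, and let $\p$ be the homogeneous maximal ideal of $A$. An element $g\in L(D\Delta)$ has a certificate of weight $D$ exactly when $gt^D\in J$. So we must show that $H^\mu\in J$, where $H=x^{m_0}h\,t^{e+r}\in S$.

In both cases (A) and (T), inverting $x^{m_0}t^r$ turns $S$, and hence $A$, into $R[t^{\pm1}]$. There $J$ generates the same ideal as $I$. Since $h\in\sqrt I$, it follows that $H\in\sqrt J$.

Form $\cR$ and $\m$ from $A$, $J$ and $\p$. The ring $\cR/\eps\cR$ has dimension $n+1$. It is graded by the degree in $t$, with degree zero part $k$, and it is integral over the subalgebra generated by $L(\Delta)t$ and the elements $f_it\eps^{-1}$. Therefore $n+1$ general linear combinations
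\[
F_j=t\varphi_j,\qquad\varphi_j=\ell_j+\eps^{-1}\sum_{i=1}^su_{ji}f_i,\qquad\ell_j\in L(\Delta),\quad u_{ji}\in k,\quad j=0,\ldots,n,
\]
form a homogeneous system of parameters of $\cR/\eps\cR$. We may also assume that the matrix $(u_{ji})_{j\ge1}$ has rank $n$. Proposition \ref{prop:local} gives $w_0H^\rho\in J$ with $w_0\notin\p$. Taking the component of lowest degree in $t$, we find $H^\rho\in J$.

It remains to show that $\rho\le\mu$. Put $K=k(\eps)$. The element $F_0$ is transcendental over $K(x)$ and generates $K(x,t)$ over it, so
\[
\rho=[K(x,t):K(F_0,\ldots,F_n)]=[K(x):K(\varphi_1/\varphi_0,\ldots,\varphi_n/\varphi_0)].
\]
The system $\varphi_j-c_j\varphi_0=0$ of Lemma \ref{lem:degree} has the form \eqref{eq:section}, with matrix $\eps^{-1}(u_{ji}-c_ju_{0i})_{j\ge1}$. This matrix has rank $n$, as one sees by setting $c=0$. Hence $\rho\le\mu$.
\end{proof}

\begin{example}\label{ex:run2}
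In Example \ref{ex:run} we have $(1+f_1-f_2)^d=x_2^df_1$. Expanding the left side gives a certificate of weight $d+1$ for $g=1$. It contains terms such as $f_1^d$, which has degree $d^2$.
\end{example}

\section{Multigraded vanishing and degree reduction}\label{sec:reduction}
We now convert a weighted certificate into an identity that is linear in the $f_i$. In this section $s\ge1$ is arbitrary. Zero polynomials added to the list contribute nothing to \eqref{eq:weighted} and can be dropped again.

\begin{theorem}\label{thm:reduction}
If $g$ has a certificate of weight $D$, then $g=g_1f_1+\cdots+g_sf_s$ with
\[
g_i\in L(Q_i),\qquad Q_i=(D-s)_+\Delta+\sum_{j\ne i}P_j .
\]
\end{theorem}

After increasing $D$ if necessary, we may assume $D\ge s$. Let $\Sigma=\Delta+P_1+\cdots+P_s$. We first prove the statement for Frobenius powers, with an error that does not depend on the power.

\begin{lemma}\label{lem:frobenius}
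Suppose that $k$ has characteristic $p>0$ and that $g$ has a certificate of weight $D\ge s$. There is $a\in\N$ such that for every power $q$ of $p$,
\[
g^q=G_1f_1^q+\cdots+G_sf_s^q\qquad\text{for some}\quad G_i\in L(qQ_i+2a\Sigma).
\]
\end{lemma}
\begin{proof}
\emph{A compactification.} Let $X$ be the toric variety of $\Sigma$ and put $V_i=L(\Delta)+kf_i$. The linear systems $V_i$ define a rational map from $X$ to $\prod_i\PP(V_i^\vee)$. Let $Y$ be the closure of its graph, with the birational projection $\pi:Y\to X$. All line bundles below are subsheaves of the constant sheaf $k(x)$ on $Y$, and their tensor products are written as products.

Set $\cL_Q=\pi^*\OO_X(Q)$. Since $X$ is normal, $H^0(Y,\cL_Q)=L(Q)$. The space $V_i$ generates a line bundle $\cM_i$, which is isomorphic to the pullback of $\OO(1)$ from $\PP(V_i^\vee)$. Assumption \ref{ass} and $0\in\Delta$ give
\begin{equation}\label{eq:sandwich}
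\OO_Y\subset\cL_\Delta\subset\cM_i\subset\cL_{P_i}.
\end{equation}
The line bundle $\cA=\cL_\Sigma\cM_1\cdots\cM_s$ is ample, and $\OO_Y\subset\cA\subset\cL_{2\Sigma}$. Let $a$ be the integer that Theorem \ref{thm:fujita} provides for $\cA$.

Let $U\subset Y$ be the open set on which $\cL_\Delta=\cM_i$ for all $i$. Let $Z\subset Y$ be the common zero set of the sections $f_i\in H^0(Y,\cM_i)$. At a point of $Z$, the sheaf $\cM_i$ is generated by $L(\Delta)+kf_i$ but not by $f_i$, so it is generated by $L(\Delta)$. Therefore $Z\subset U$.

\emph{A Koszul complex.} Put $\cN=\cL_\Delta^{D-s}\cM_1\cdots\cM_s$. Let $\cK$ be the Koszul complex of the sections $f_i^q\in H^0(Y,\cM_i^q)$, twisted by $\cA^a\cN^q$. Its terms are
\[
\cK^{-j}=\bigoplus_{E\subset\{1,\ldots,s\},\ |E|=j}\cA^a\Big(\cL_\Delta^{D-s}\prod_{i\notin E}\cM_i\Big)^q,\qquad j=0,\ldots,s.
\]
The line bundles in parentheses are globally generated. By the choice of $a$, no term has higher cohomology. So the natural map
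\begin{equation}\label{eq:hyper}
\operatorname{coker}\big(H^0(Y,\cK^{-1})\to H^0(Y,\cK^0)\big)\longrightarrow\HH^0(Y,\cK)
\end{equation}
to hypercohomology is an isomorphism. The cohomology sheaves of $\cK$ are supported on the closed set $Z\subset U$, so each of them has the same cohomology on $Y$ as on $U$. By the hypercohomology spectral sequence, the restriction map
\begin{equation}\label{eq:excision}
\HH^0(Y,\cK)\longrightarrow\HH^0(U,\cK)
\end{equation}
is an isomorphism too. Combining \eqref{eq:hyper} and \eqref{eq:excision}, a global section of $\cK^0$ comes from $H^0(Y,\cK^{-1})$ as soon as its restriction to $U$ comes from $H^0(U,\cK^{-1})$.

\emph{The certificate.} By \eqref{eq:sandwich}, $g\in L(D\Delta)$ is a global section of $\cN$. Hence $g^q$ is a global section of $\cK^0$. On $U$, every $f_i$ is a section of $\cL_\Delta$. Taking one factor $f_i$ out of each term of \eqref{eq:weighted}, we obtain
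\[
g=\sum_ic_if_i\qquad\text{with}\qquad c_i\in H^0(U,\cL_\Delta^{D-1})=H^0(U,\cN\cM_i^{-1}).
\]
Thus $g^q=\sum_ic_i^qf_i^q$ comes from $H^0(U,\cK^{-1})$. It follows that $g^q=\sum_iG_if_i^q$ with
\[
G_i\in H^0\big(Y,\cA^a(\cN\cM_i^{-1})^q\big)\subset H^0(Y,\cL_{qQ_i+2a\Sigma})=L(qQ_i+2a\Sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Suppose first that $k$ has characteristic $p>0$. For a power $q$ of $p$, define an additive map on Laurent polynomials by
\[
\Phi\Big(\sum_{m\in\Z^n}\gamma_mx^m\Big)=\sum_{m\in\Z^n}\gamma_{qm}^{1/q}\,x^m .
\]
It satisfies $\Phi(1)=1$ and $\Phi(f^qG)=f\,\Phi(G)$. Applying $\Phi$ to the identity of Lemma \ref{lem:frobenius} gives
\[
g=\sum_i\Phi(G_i)f_i,\qquad\Phi(G_i)\in L\Big(Q_i+\frac{2a}{q}\Sigma\Big).
\]
As $q$ grows, the compact sets $Q_i+(2a/q)\Sigma$ decrease to $Q_i$. For large $q$ they contain the same lattice points as $Q_i$, and we take $g_i=\Phi(G_i)$.

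Now let $k$ have characteristic zero, and suppose that $g\notin\sum_iL(Q_i)f_i$. Then some linear form $\theta$ on $L((D-s)\Delta+P_1+\cdots+P_s)$ vanishes on every $L(Q_i)f_i$ and has $\theta(g)=1$. The coefficients of $\theta$, $g$, the $f_i$ and the $b_\alpha$ generate a finitely generated subring of $k$. Its quotient by a maximal ideal is a finite field. Over the algebraic closure of that field, Assumption \ref{ass}, the certificate \eqref{eq:weighted} and both properties of $\theta$ still hold. This contradicts the case of positive characteristic.
\end{proof}

\begin{example}
For the certificate of Example \ref{ex:run2}, Theorem \ref{thm:reduction} gives cofactors supported in $(d-1)\Delta+P$. One such pair is $g_2=\sum_{j=0}^{d-1}(x_1x_2)^j$ and $g_1=x_2^d-g_2$.
\end{example}

\section{A mixed volume Nullstellensatz}\label{sec:main}
We can now state the main result. The number $s$ of polynomials is arbitrary. For $s<n$, root bounds refer to the completed list of Section \ref{sec:setup}.

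\begin{theorem}[Mixed volume Nullstellensatz]\label{thm:main}
In case \textup{(A)} or \textup{(T)}, let $P_1,\ldots,P_s$ satisfy Assumption \ref{ass}. Let $e\in\N$ and let $h\in L(e\Delta)$ vanish on $V(I)$. For $\mu=\delta$, and more generally for any root bound $\mu$, there are $g_1,\ldots,g_s\in R$ with
\[
(x^{m_0}h)^\mu=g_1f_1+\cdots+g_sf_s,\qquad\supp g_i\subset\big((e+r)\mu-s\big)_+\Delta+\sum_{j\ne i}P_j .
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:reduction} to the certificate given by Theorem \ref{thm:weighted}.
\end{proof}

If $V(I)$ is empty we take $h=1$ and $e=0$. In case (A) this is the first statement of Theorem \ref{thm:intro}. In case (T), dividing by the unit $x^{\mu m_0}$ gives \eqref{eq:bezout}. If one polytope contains all supports, the bound can be made independent of $s$.

\begin{corollary}\label{cor:unmixed}
In the situation of Theorem \ref{thm:main}, suppose that $P_1=\cdots=P_s=P$ and let $v=\Vol(P)$. Then $(x^{m_0}h)^v=\sum_ig_if_i$ with
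\[
\supp g_i\subset nP+\big((e+r)v-n-1\big)_+\Delta .
\]
In case \textup{(A)}, if $P\subset d\Delta$, this gives $h^v=\sum_ig_if_i$ with $\deg g_if_i\le(e+1)v+(n+1)d$.
\end{corollary}
\begin{proof}
The $f_i$ span a linear system without basepoints on the complement of $V(I)$, which has dimension at most $n$. So $n+1$ general linear combinations of the $f_i$ have zero set $V(I)$. Apply Theorem \ref{thm:main} to these combinations, for which $\delta=v$, and rewrite the result in terms of the $f_i$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}. In case (T), the corollary applies to any $n$-dimensional lattice polytope $P$ after a translation, with $\Delta$ any $n$-dimensional lattice simplex in $P$. If there are no common zeros, it solves \eqref{eq:bezout} inside a translate of $(n+1)(P+v\Delta)$.

\begin{corollary}\label{cor:circuit}
Let $f_1,\ldots,f_s\in k[x_1,\ldots,x_n]$ have degree at most $d$, where $d\ge1$, and no common zero. Suppose they are computed by a division-free circuit with $\lambda$ nonscalar multiplications. Then \eqref{eq:bezout} has a solution with $\deg g_if_i\le2^\lambda+(n+1)d$.
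\end{corollary}
\begin{proof}
As before we pass to $n+1$ general linear combinations, which does not increase $\lambda$. With one new variable for each multiplication, \eqref{eq:section} becomes a system of $\lambda$ quadratic and $n$ linear equations in $n+\lambda$ unknowns. By B\'ezout's theorem, $2^\lambda$ is a root bound. Apply Theorem \ref{thm:main} with $P_i=d\Delta$.
\end{proof}

If only the exponent is of interest, the common polytope $\Delta$ is not needed on the torus.

\begin{theorem}\label{thm:noether}
Let $s\ge n$ and let $I\subset k[x_1^{\pm1},\ldots,x_n^{\pm1}]$ be generated by $f_i\in L(P_i)$, $i=1,\ldots,s$, where the $P_i$ are arbitrary $n$-dimensional lattice polytopes. Then $h^{\delta}\in I$ for all $h\in\sqrt I$, where $\delta=\delta(P_1,\ldots,P_s)$ is computed after translating each $P_i$ by a lattice vector so that it contains $0$. For $s=n$ the exponent is $\MV(P_1,\ldots,P_n)$.
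\end{theorem}
\begin{proof}
Multiplying the $f_i$ by monomials does not change $I$, so we may assume $0\in P_i$. It suffices to prove the claim after localizing at the maximal ideal $\p$ of a point $z\in V(I)$. Form $\cR$ and $\m$ from the Laurent ring, $J=I$ and $\p$. The scheme $C=\Spec(\cR/\eps\cR)$ has dimension $n$. A closed point of $C$ is determined by its image $x\in(k^*)^n$ and the values of the functions $f_i\eps^{-1}$.

Let $W_i\subset L(P_i)$ be the subspace of elements vanishing at $z$. It contains $x^m-z^m$ for every lattice point $m\in P_i$. These $m$ span $\R^n$, so $W_i$ has finitely many common zeros in $(k^*)^n$. Let $\Gamma$ be the union of these finite sets. For $q\in\prod_iW_i$, put $y_i=f_i\eps^{-1}+q_i\in\m$.

At a closed point of $C$ that does not lie over $\Gamma$, the equations $y_1=\cdots=y_s=0$ impose $s\ge n$ independent conditions on $q$. Hence, for general $q$, only finitely many such points satisfy them. Over each point of $\Gamma$ there is at most one solution. So the $y_i$ generate an ideal that is primary to the maximal ideal of the $n$-dimensional local ring $(\cR/\eps\cR)_\m$. The same is then true for $F=uy$, where $u\in k^{n\times s}$ is general and in particular has rank $n$.

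By Proposition \ref{prop:local}, $h^\rho\in I_\p$ with $\rho=[K(x):K(F_1,\ldots,F_n)]$ and $K=k(\eps)$. Apply Lemma \ref{lem:degree} with $\varphi_0=1$. The system $F=c$ can be written as $u(y-c')=0$ for a vector of constants $c'$, and $y_i-c_i'$ is supported in $P_i$. Lemma \ref{lem:count} gives $\rho\le\delta$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The coefficient of the mixed volume}\label{subsec:sharp}
We place the classical example of Mora, Lazard, Masser and Philippon (see \cite{Bro87}) in a weighted simplex. Let $n\ge2$ and $d_1\ge\cdots\ge d_n\ge2$. The polynomials
\[
f_1=x_1^{d_1},\qquad f_i=x_{i-1}-x_i^{d_i}\quad(1<i<n),\qquad f_n=1-x_{n-1}x_n^{d_n-1}
\]
have no common zero. They are supported in $P=\Conv(0,d_1e_1,\ldots,d_ne_n)$, and taking all $P_i=P$ gives $\delta=d_1\cdots d_n$. Consider the curve
\[
x_n=\tau^{-1},\qquad x_{n-1}=\tau^{d_n-1},\qquad x_{i-1}=x_i^{d_i}\quad(1<i<n).
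\]
On it, $f_2,\ldots,f_n$ vanish and $f_1=\tau^{\delta-\delta/d_n}$. In any identity \eqref{eq:bezout}, the cofactor $g_1$ therefore has a pole of order $\delta-\delta/d_n$ at $\tau=0$. The only coordinate with a pole there is $x_n$, and that pole is simple. Together with Theorem \ref{thm:main}, this shows that the least possible degree $D_{\min}$ of \eqref{eq:bezout} satisfies
\[
1-\frac1{d_n}\ \le\ \frac{D_{\min}}{\delta}\ \le\ 1+\frac{n}{d_2\cdots d_n}.
\]
Both sides tend to $1$ as $d_n\to\infty$, however large $d_1$ is.

The same estimates hold after replacing the $f_i$ by $n$ general linear combinations, since the cofactors then change by an invertible constant matrix. All the polynomials now have degree $d_1$. For this system the B\'ezout number is $d_1^n$ and the bound $d\Vol(P)$ is $d_1\delta$.

\subsection{The Minkowski sum}
The term $nP$ cannot be dropped from Corollary \ref{cor:unmixed}. Let $n=1$, $d\ge2$, $f_1=x^d$ and $f_2=1-x-x^d$, so that $v=d$. In any identity \eqref{eq:bezout} we have $g_2\equiv1+x+\cdots+x^{d-1}$ modulo $x^d$. Hence $g_2$ is not supported in $(v-2)\Delta$, and $\deg g_2f_2\ge2d-1>v$.

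\subsection{The Noether exponent}
Put $y_i=x_i-1$ and consider the ideal $I=\langle y_1^{d_1},\,y_1-y_2^{d_2},\ldots,\,y_{n-1}-y_n^{d_n}\rangle$ of the Laurent ring. Its generators are supported in the simplex $P$ of Subsection \ref{subsec:sharp}, and the quotient ring is $k[y_n]/\langle y_n^{d_1\cdots d_n}\rangle$. So the exponent in Theorem \ref{thm:noether} is attained.

The hypothesis on dimensions in that theorem cannot be omitted. Take $f_1=(1+x_1)(1-x_2)^N$ with $P_1=[0,1]\times[0,N]$, and $f_2=0$ with $P_2=\{0\}\times[0,1]$. Then $\MV(P_1,P_2)=1$, but $h=(1+x_1)(1-x_2)$ requires the exponent $N$.

\section{Conclusion}
For sparse systems with arbitrary coefficients, the Nullstellensatz can be certified inside the Minkowski sum of the input polytopes enlarged by $\delta$ times a simplex. This replaces the product of a volume and a degree by a sum, and the leading term is optimal. We have not determined the exact lower order term: for dense square systems our degree bound exceeds the sharp one of \cite{Kol88,Jel05} by $\sum_i(d_i-1)$. We also do not know whether the factor $r\le n+1$ is needed for Laurent polynomials when $\Delta$ has no interior lattice point.

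\end{document}
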